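\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\V}{\mathbb V}
\newcommand{\Y}{\mathbb Y}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ce}{\mathcal E}
\newcommand{\Ch}{\mathcal H}
\newcommand{\Ci}{\mathcal I}
\newcommand{\Cm}{\mathcal M}
\newcommand{\Cr}{\mathcal R}
\newcommand{\Cu}{\mathcal U}
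\newcommand{\cha}{\mathsf H_c}
\newcommand{\T}{\mathsf T}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{The exact range of Howe duality for Dunkl differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_c(\tau)$ be a standard module for the rational Cherednik algebra of a finite Coxeter group. Ciubotaru and De Martino defined an action of $\fg=\mathfrak{spo}(2|2,\C)$ on $M_c(\tau)\otimes\wedge\fh^*$ and decomposed it for generic unitary parameters. We find all complex parameters for which this action is completely reducible. For these parameters, we prove that the decomposition is a Howe duality, with simple and pairwise inequivalent multiplicity spaces, if and only if $\tau\not\cong\tau\otimes\det$. This follows from a double commutant theorem for irreducible standard modules, which does not require complete reducibility. We also determine the centraliser of $\fg$ for every parameter.
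\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Howe's treatment of classical invariant theory \cite{Ho} includes a description of the polynomial differential forms on a complex quadratic space $V$ of dimension $r$. The de Rham and Koszul differentials and their adjoints generate a Lie superalgebra $\fg\cong\mathfrak{spo}(2|2,\C)$ commuting with $O(r,\C)$, and
\begin{equation}\label{e:classical}
\Omega(V)=\bigoplus_{(m,l)\in B(r)}\Y_m^l\boxtimes L(m+r/2,\,l-r/2),
\end{equation}
where
\[
B(r)=\{(0,0),(1,r-1)\}\cup\{(m,l)\mid m\geq1,\ 0\leq l\leq r-2\};
\]
see \cite[Theorem 5.39]{CW}. In this formula $L(\lambda)$ is the simple $\fg$-module of lowest weight $\lambda$. The space $\Y_m^l$ consists of the lowest weight vectors among $l$-forms with coefficients of degree $m$, and is the $O(r,\C)$-module attached to the hook $(m,1^l)$.

Three facts make \eqref{e:classical} a duality: the action of $\fg$ is completely reducible, each multiplicity space is simple, and no two multiplicity spaces are isomorphic.

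\subsection{}
Let $W\neq\{1\}$ be a finite real reflection group acting on a complexified Euclidean space $\fh$ of dimension $r$. Let $\cha$ be its rational Cherednik algebra, and let $\Cc$ be the Clifford algebra of $\fh\oplus\fh^*$. Ciubotaru and De Martino \cite{CDM} showed that $\fg$ deforms to a subalgebra of $\cha\otimes\Cc$. Its supercentraliser $\Cr_c$ takes the place of the orthogonal group. For an irreducible $W$-module $\tau$, both act on
\[
K=K_c(\tau)=M_c(\tau)\otimes\wedge\fh^*.
\]
Write $N_c(\sigma)$ for the eigenvalue of $\sum_{\alpha>0}c_\alpha s_\alpha$ on $\sigma\in\widehat W$, and put $h_\tau=r/2-N_c(\tau)$. The main theorem of that paper \cite[Theorem 4]{CDM} is the decomposition
\begin{equation}\label{e:decomp}
K_c(\tau)=\bigoplus_{\sigma\in\widehat W}\ \bigoplus_{(m,l)\in B(r)}
\Cm_m^l(\sigma)\otimes L\big(m+h_\tau,\ l-r/2+N_c(\sigma)\big),
\end{equation}
in which $\Cm_m^l(\sigma)$ is the $\sigma$-isotypic part, in bidegree $(m,l)$, of the space $\Cm$ of lowest weight vectors. It is proved for generic real $c$ such that $M_c(\tau)$ is unitary. This gives the first of the three facts in a restricted range. The other two are not obtained there. The difficulty, pointed out in \cite[\S7.2]{CDM}, is that finite-dimensional $\fg$-modules need not be semisimple.

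We determine exactly when the three facts hold. Let $c$ be any complex parameter. Call $(c,\tau)$ \emph{non-resonant} if
\begin{itemize}
\item[(R1)] $h_\tau\notin\Z_{\leq0}$;
\item[(R2)] $N_c(\tau)-N_c(\sigma)\neq m+l$ whenever $m\geq1$, $0\leq l\leq r-2$ and $\sigma$ occurs in $\tau\otimes\Y_m^l$.
\end{itemize}
These conditions remove a locally finite family of affine hyperplanes from the parameter space.

\begin{thmintro}\label{t:1}
The $\fg$-module $K_c(\tau)$ is completely reducible if and only if $(c,\tau)$ is non-resonant. In that case $M_c(\tau)$ is irreducible, the decomposition \eqref{e:decomp} holds, and $\Cm_m^l\cong\tau\otimes\Y_m^l$ as $W$-modules.
\end{thmintro}

Different triples $(m,l,\sigma)$ can give the same weight in \eqref{e:decomp}. The multiplicity space of $L(\lambda)$ is therefore the whole $\lambda$-weight space $\Cm[\lambda]$ of $\Cm$. We say that \emph{Howe duality holds} if $K=\bigoplus_\lambda\Cm[\lambda]\boxtimes L(\lambda)$ and the nonzero $\Cm[\lambda]$ are simple, pairwise non-isomorphic $\Cr_c$-modules. Our main result is the following.

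\begin{thmintro}\label{t:2}
Howe duality holds for $K_c(\tau)$ if and only if $(c,\tau)$ is non-resonant and $\tau\not\cong\tau\otimes\det$.

If $(c,\tau)$ is non-resonant, $\tau\cong\tau\otimes\det$ and $r\geq3$, then all nonzero $\Cm[\lambda]$ are still simple, and the only isomorphic pair among them is $\Cm_0^0\cong\Cm_1^{r-1}$.
\end{thmintro}

Dunkl deformations of other dual pairs have been studied for $\mathfrak{sl}(2)$ in \cite{BSO,CDM}, for $\mathfrak{osp}(1|2)$ in \cite{OSS,Os}, and for $\mathfrak u(1,1)$ and $\mathfrak u(2|1)$ in \cite{CDDO}.

Theorem \ref{t:2} is deduced from a statement that also covers resonant parameters. Let $K_m^l$ be the part of $K$ of polynomial degree $m$ and form degree $l$. An operator lies in the \emph{closure} of an algebra of operators if, on every finite-dimensional subspace, it agrees with some element of that algebra. Let $\rho:\C W\to\cha\otimes\Cc$ be the diagonal embedding.

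\begin{thmintro}\label{t:3}
Suppose that $M_c(\tau)$ is irreducible. Then $\Cr_c$ is dense in $\End_\fg(K)$ if and only if $\tau\not\cong\tau\otimes\det$. More precisely, unless $r=\dim\tau=2$, the closure of $\Cr_c$ consists of those $\phi\in\End_\fg(K)$ which agree on $K_0^0\oplus K_0^r$ with an element of $\rho(\C W)$.
\end{thmintro}

For $r\geq3$, the conclusion fails whenever $M_c(\tau)$ has a proper quotient whose support has dimension at least two (Proposition \ref{p:necessary}). We do not settle the density question for the remaining reducible standard modules. They are all resonant, so this does not affect Theorems \ref{t:1} and \ref{t:2}.

In place of the missing projection onto $\fg$-invariants we use the product $\T=E_2^+E_3^+E_3^-E_2^-$ of the four odd root vectors, acting by iterated supercommutators. This is Gorelik's element \cite{Go} for $\fg$; see also \cite{Sh}. It also gives the centraliser itself. Let $\Cu_c$ be the centraliser in $\cha$ of the subalgebra $\fs\cong\mathfrak{sl}(2,\C)$ of $\fg$. By \cite[Theorem 1]{CDM} (see also \cite{BFH}), $\Cu_c$ is the Dunkl angular momentum algebra of \cite{FH}, generated by $W$ and the elements $x_iy_j-x_jy_i$. Let $Z$ span the centre of $\fg_{\bar0}$.

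\begin{thmintro}\label{t:4}
For every parameter $c$,
\[
\Cr_c=\rho(\C W)\oplus\T\cdot(\Cu_c\otimes\Cc)^Z,
\]
and the second summand is a two-sided ideal.
\end{thmintro}

A description in different terms is stated in \cite[Theorem 3]{CDM} under the hypothesis that $N_c(\sigma)-N_c(\sigma')\notin\Z$ for all $\sigma\neq\sigma'$. We do not use it. For $\mathfrak{osp}(1|2)$, where a projection onto invariants does exist, Oste \cite{Os} obtained the centraliser by applying it to the centraliser of the even part.

Sections \ref{s:defs} and \ref{s:lw} are preparatory, and Theorem \ref{t:1} is proved in Section \ref{s:dec}. Section \ref{s:sl2} contains the density theorem for $\fs$ that we need. Theorems \ref{t:4}, \ref{t:3} and \ref{t:2} are proved, in that order, in Section \ref{s:g}.

\section{Definitions and conventions}\label{s:defs}

\subsection{The Cherednik and Clifford algebras}
Choose dual real orthonormal bases $\{x_i\}$ of $\fh^*$ and $\{y_i\}$ of $\fh$, and a $W$-invariant function $c$ on the roots. The algebra $\cha$ is the quotient of $T(\fh\oplus\fh^*)\#W$ by the relations $[x,x']=[y,y']=0$ and
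\[
[y,x]=\langle x,y\rangle-\sum_{\alpha>0}c_\alpha\langle\alpha,y\rangle\langle x,\alpha^\vee\rangle s_\alpha .
\]
Let $\cha^{(n)}$ be the filtration by total degree in the $x_i$ and $y_i$. The associated graded algebra is $\C[x,y]\#W$ \cite{EG}. The standard module $M=M_c(\tau)=\C[x]\otimes\tau$ is induced from $\tau$, on which the $y_i$ act by zero.

We identify $\Cc$ with $\End(\wedge\fh^*)$. Its odd generators are exterior multiplication $\theta_i$ by $x_i$ and contraction $\partial_i$ with $y_i$. Put $\A=\cha\otimes\Cc$ and $\rho(w)=w\otimes\wedge w$. On $M$ and $K$, ``degree'' and a lower index refer to the polynomial degree.

There is a linear anti-involution $t$ of $\A$ with $x_i^t=y_i$, $\theta_i^t=\partial_i$ and $w^t=w^{-1}$. A nondegenerate invariant symmetric form on $\tau$ extends to a symmetric bilinear form $\beta$ on $M$, and on $K$, satisfying $\beta(uv,v')=\beta(v,u^tv')$. Distinct bidegrees are orthogonal. The radical of $\beta$ on $M$ is the maximal proper submodule (compare \cite{DO}), so $\beta$ is nondegenerate exactly when $M$ is irreducible.

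\subsection{The superalgebra $\fg$}
By \cite[Theorem 4.2]{CDM}, for every $c$ the elements
\begin{gather*}
H=\tfrac12\sum_i\{x_i,y_i\},\qquad Z=\sum_i\theta_i\partial_i-\tfrac r2+\sum_{\alpha>0}c_\alpha\rho(s_\alpha),\qquad
E_1^+=-\tfrac12\sum_ix_i^2,\qquad E_1^-=\tfrac12\sum_iy_i^2,\\
E_2^+=\sum_iy_i\theta_i,\qquad E_2^-=\sum_ix_i\partial_i,\qquad
E_3^+=-\sum_ix_i\theta_i,\qquad E_3^-=-\sum_iy_i\partial_i
\end{gather*}
span a copy $\fg$ of $\mathfrak{spo}(2|2,\C)$ commuting with $\rho(W)$. We write weights of $\ft=\C H\oplus\C Z$ as pairs of eigenvalues of $(H,Z)$. The vectors $E_1^\pm$, $E_2^\pm$, $E_3^\pm$ have weights $\pm(2,0)$, $\pm(-1,1)$, $\pm(1,1)$, and the nonzero brackets among them are
\begin{equation}\label{e:rel}
\begin{gathered}
{}[E_1^+,E_1^-]=H,\qquad[E_1^\pm,E_2^\pm]=-E_3^\pm,\qquad[E_1^\pm,E_3^\mp]=-E_2^\mp,\\
\{E_2^+,E_2^-\}=H+Z,\qquad\{E_3^+,E_3^-\}=H-Z,\qquad\{E_2^\mp,E_3^\pm\}=\pm2E_1^\pm .
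\end{gathered}
\end{equation}
The subalgebra $\fs$ is spanned by $H$ and $E_1^\pm$. The map $t$ fixes $H$ and $Z$, and sends $E_1^\pm,E_2^\pm,E_3^\pm$ to $-E_1^\mp,E_2^\mp,E_3^\mp$. The isotypic component $K_m^l(\sigma)$ has weight
\begin{equation}\label{e:weight}
\big(m+h_\tau,\ l-r/2+N_c(\sigma)\big).
\end{equation}
As in \cite{CDM}, a lowest weight vector is one killed by $E_1^-$, $E_2^-$ and $E_3^-$.

We let $\fg$ act on $\A$ and on $\End(K)$ by supercommutators, and denote the action by a dot. The invariants are $\Cr_c$ and $\End_\fg(K)$. The algebra $\A$ is a direct sum of finite-dimensional simple $\fg_{\bar0}$-modules, and $\ad Z$ has finitely many eigenvalues on it. Indeed, $\fg_{\bar0}$ preserves each $\cha^{(n)}\otimes\Cc$, and $Z$ is a semisimple element of the finite-dimensional algebra $\C W\otimes\Cc$.

\section{Verma modules for $\mathfrak{spo}(2|2)$}\label{s:lw}

We shall work with the triangular decomposition $\fg=\fm^+\oplus\ft\oplus\fm^-$ given by the sign of the $H$-weight. In this section and the next, write
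\[
a=E_3^+,\qquad b=E_2^-.
\]
The subalgebra $\fm^+$ is generated by $a$ and $b$, and $\fm^-$ by $E_3^-$ and $E_2^+$. We have $a^2=b^2=0$ and $ab+ba=2E_1^+$. Hence the alternating words in $a,b$ span $U(\fm^+)$, and comparison of dimensions with the PBW basis shows that they form a basis.

Call a vector \emph{primitive} if $\fm^-$ kills it. If a module is generated by a primitive weight vector $v$, then its lowest $H$-eigenspace is $\C v$. Such a module is indecomposable, and it is simple if and only if its only primitive vectors are the multiples of $v$. The Casimir element
\[
C=H^2-Z^2+4E_1^+E_1^--2E_2^-E_2^+-2E_3^+E_3^-
\]
is central in $U(\fg)$, and acts by $\mu^2-\nu^2$ on a primitive vector of weight $(\mu,\nu)$.

Let $\V(\mu,\nu)$ be the module induced from a primitive vector $v$ of weight $(\mu,\nu)$. By \eqref{e:rel}, $bv$ is primitive if $\nu=-\mu$, and $av$ is primitive if $\nu=\mu$. Put
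\[
\V_0(\mu)=\V(\mu,-\mu)/U(\fm^+)bv,\qquad \V_1(\mu)=\V(\mu,\mu)/U(\fm^+)av .
\]

\begin{lemma}\label{l:simple}
\begin{enumerate}
\item[(a)] If $\mu=\pm\nu$, then $\V(\mu,\nu)$ is reducible. If $\mu\neq\pm\nu$ and $\mu\notin\Z_{<0}$, then it is simple.
\item[(b)] Each of $\V_0(\mu)$ and $\V_1(\mu)$ is simple if and only if $\mu\notin\Z_{\leq0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first assertion was seen above. Suppose $\mu\neq\pm\nu$, and let $v'\neq0$ be primitive of weight $(\mu+k,\nu+\epsilon)$ with $k>0$. The basis of words shows that $\epsilon\in\{0,\pm1\}$ and $k\equiv\epsilon\pmod2$. The action of $C$ gives
\[
(\mu+k)^2-(\nu+\epsilon)^2=\mu^2-\nu^2\neq0 .
\]
If $\epsilon=1$, then $av'=0$ because $\nu+2$ is not a $Z$-weight. So $(H-Z)v'=0$, contradicting this equation. If $\epsilon=-1$, the same applies to $b$ and $H+Z$. Thus $\epsilon=0$, $k$ is even, and $\mu=-k/2\in\Z_{<0}$.

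(b) The vectors $v_j=(E_1^+)^jv$ and $av_j$, for $j\geq0$, form a basis of $\V_0(\mu)$ and have distinct weights. They satisfy
\[
E_1^-v_j=-j(\mu+j-1)v_{j-1},\qquad E_3^-av_j=2(\mu+j)v_j,\qquad E_2^+av_j=0 .
\]
This proves the claim for $\V_0(\mu)$. The automorphism of $\fg$ that fixes $\fs$, negates $Z$ and exchanges $E_2^\pm$ with $E_3^\mp$ takes $\V_0(\mu)$ to $\V_1(\mu)$.
\end{proof}

\section{Complete reducibility of $K_c(\tau)$}\label{s:dec}

\subsection{A filtration for every parameter}
The operators $a$ and $b$ on $K$ do not depend on $c$. They are Koszul differentials, so
\begin{equation}\label{e:koszul}
\ker a=aK\oplus K_0^r,\qquad\ker b=bK\oplus K_0^0 .
\end{equation}
Moreover $aK\cap bK=0$, since a vector in the intersection is killed by $ab+ba=-\sum x_i^2$. Choose a bigraded $W$-stable complement $G$ to $aK+bK+K_0^0+K_0^r$ in $K$. It is $\ft$-stable by \eqref{e:weight}. Define submodules
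\[
K^{(-1)}=K^\circ=U(\fm^+)(K_0^0\oplus K_0^r),\qquad K^{(m)}=U(\fm^+)K_{\leq m}\quad(m\geq0).
\]
For $c=0$, decompositions of forms by alternating words appear in \cite{DLS}.

\begin{proposition}\label{p:flag}
For every $c$, we have $K^\circ\cong(K_0^0\otimes\V_0(h_\tau))\oplus(K_0^r\otimes\V_1(h_\tau))$, and $K/K^\circ$ is the free $U(\fm^+)$-module on $G$. For $m\geq0$, the quotient $K^{(m)}/K^{(m-1)}$ is the direct sum of the modules $\V(\mu,\nu)$, where $(\mu,\nu)$ runs over the weights of $G_m$ with multiplicity.
\end{proposition}

\begin{proof}
Write $U=U(\fm^+)$ and consider the map of graded $U$-modules
\[
F=(U\otimes G)\oplus(U/Ub\otimes K_0^0)\oplus(U/Ua\otimes K_0^r)\longrightarrow K,\qquad u\mapsto\bar u .
\]
It is bijective in degree zero, and surjective by induction on the degree. Assume it is bijective in degrees less than $m$, where $m>0$. An element of degree $m$ in its kernel can be written $g+au+bu'$ with $g\in G_m$. Then $g=0$ by the choice of $G$, and $a\bar u=b\bar u'=0$ because $aK\cap bK=0$. By \eqref{e:koszul} and the inductive hypothesis, $u\in aF+K_0^r$, so $au=0$. Likewise $bu'=0$. The map is thus an isomorphism. The statements about $\fg$-modules follow from \eqref{e:weight} and the fact that $\fm^-$ lowers the degree.
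\end{proof}

Let $P$ be the space of primitive vectors of $K$. The relations \eqref{e:rel} give maps
\begin{equation}\label{e:odd}
E_2^-:P\to\Cm,\qquad E_2^+:\Cm\to P,
\end{equation}
whose composite in either order is $H+Z$.

\begin{lemma}\label{l:G}
We have $G^0=G^r=0$, and $G_{m-1}^{l+1}\cong\tau\otimes\Y_m^l$ for $m\geq1$ and $0\leq l\leq r-2$. Condition \textup{(R2)} holds if and only if $\mu\neq\pm\nu$ for every weight $(\mu,\nu)$ of $G$.
\end{lemma}

\begin{proof}
The vanishing follows from \eqref{e:koszul}. To identify the $W$-module $G$ we may take $c=0$. Then $K=\tau\otimes\Omega(\fh)$ has a positive definite Hermitian form for which $a$ and $b$ are adjoint to $E_3^-$ and $E_2^+$. So $P$ is a complement to $aK+bK$, and $G_{m-1}^{l+1}\cong P_{m-1}^{l+1}$. By \eqref{e:odd} this is isomorphic to $\Cm_m^l=\tau\otimes\Y_m^l$, because $H+Z$ acts on both by $m+l\neq0$.

For general $c$, the element $H+Z$ acts on $G_{m-1}^{l+1}(\sigma)$ by $m+l-N_c(\tau)+N_c(\sigma)$. Thus (R2) says that $\mu\neq-\nu$ for all weights of $G$. The Hodge star interchanges $aK$ with $bK$ and $K_0^0$ with $K_0^r$, so $G_m^l\cong G_m^{r-l}\otimes\det$. Since $N_c(\sigma\otimes\det)=-N_c(\sigma)$, the set of weights of $G$ is stable under $\nu\mapsto-\nu$.
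\end{proof}

\subsection{When the filtration splits}

\begin{proof}[Proof of Theorem \ref{t:1}]
Suppose $K$ is completely reducible. The indecomposable subquotients in Proposition \ref{p:flag} are then simple, and Lemmas \ref{l:simple} and \ref{l:G} give (R1) and (R2).

Conversely, assume (R1) and (R2). By the same lemmas, all these subquotients are simple. A vector of degree $m$ in $aK+bK$ lies in $K^{(m-1)}$, and is zero if $m=0$. For $m>0$ the module $K^{(m-1)}$ is filtered by simple modules generated in degrees less than $m$, so it has no nonzero primitive vector of degree $m$. Hence
\begin{equation}\label{e:meet}
P\cap(aK+bK)=0 .
\end{equation}
If $M$ had a nonzero proper submodule, its lowest degree part would give nonzero primitive vectors in $K_m^0$ for some $m>0$. But $K_m^0\subseteq bK$ by \eqref{e:koszul}, contradicting \eqref{e:meet}. So $M$ is irreducible and $\beta$ is nondegenerate. As $P=(aK+bK)^\perp$, we obtain $K=P\oplus(aK+bK)$.

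Choose a basis $\{v_i\}$ of $P$ made of bihomogeneous weight vectors. Each $U(\fg)v_i$ is simple by \eqref{e:meet}. The map $\bigoplus_iU(\fg)v_i\to K$ is surjective by induction on the degree. It is injective because its kernel contains no nonzero primitive vector. So $K$ is completely reducible.

It remains to find the lowest weight vectors. As a bigraded $W$-module, $P\cong K_0^0\oplus K_0^r\oplus G$. Since $H+Z$ acts on $K_0^r$ by $2h_\tau\neq0$, its kernel on $P$ is $K_0^0$. Let $u\in\Cm$ be killed by $H+Z$. Then $E_2^+u\in P$ is also killed by $H+Z$ and has no component of form degree zero, so it vanishes. Thus $u\in P$, and $u\in K_0^0$. Now \eqref{e:odd} gives $\Cm=K_0^0\oplus E_2^-P$, with $E_2^-P\cong P/K_0^0$. In particular, each $U(\fg)v_i$ meets $\Cm$ in a line. Lemma \ref{l:G} and \eqref{e:weight} now yield \eqref{e:decomp} and the $W$-module structure of $\Cm_m^l$. The two special bidegrees are $\Cm_0^0=K_0^0\cong\tau$ and $\Cm_1^{r-1}=E_2^-K_0^r\cong\tau\otimes\det$.
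\end{proof}

\begin{example}
Let $W=S_3$, $r=2$ and $\tau=\mathrm{triv}$, so that $N_c(\tau)=3c$. For $m\geq1$, the module $\Y_m^0$ is $\mathrm{triv}\oplus\det$ if $3\mid m$, and is the reflection representation otherwise. So the pair is non-resonant exactly when $c\notin\frac13\Z_{>0}\cup\frac12\Z_{>0}$. By comparison, positivity of the Hermitian form on $M$ requires $c$ to be real and less than $\frac13$. For $c\in\Z_{>0}$ the module $M$ is irreducible \cite{DJO}, so Theorem \ref{t:3} applies although $K$ is not completely reducible.
\end{example}

\section{The centraliser of $\fs=\mathfrak{sl}(2,\C)$ acting on $M_c(\tau)$}\label{s:sl2}

\begin{theorem}\label{t:sl2}
If $M=M_c(\tau)$ is irreducible and $(r,\dim\tau)\neq(2,2)$, then $\Cu_c$ is dense in $\End_\fs(M)$.
\end{theorem}

\begin{remark}
The exception is necessary. Let $r=\dim\tau=2$, and let $g$ generate the rotation subgroup of $W$, with eigenvalues $\zeta^{\pm1}$ on $\fh^*$ and $\eta^{\pm1}$ on $\tau$. Then $g+g^{-1}$ commutes with $W$ and with $x_1y_2-x_2y_1$, so it is central in $\Cu_c$. On the harmonic space $M_1=\fh^*\otimes\tau$ it has two eigenvalues, which differ by $(\zeta-\zeta^{-1})(\eta-\eta^{-1})\neq0$. Hence $M_1$ is a reducible $\Cu_c$-module for every $c$. This case must also be excluded from the simplicity assertion of \cite[Theorem 2]{CDM}. Our proof is independent of that assertion.
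\end{remark}

\subsection{The obstruction to density}
Assume that $M$ is irreducible. Write $e=E_1^-$, $f=E_1^+$ and $\overline M=M/fM$. Suppose $\psi\in\End_\fs(M)$ vanishes on $M_{<m}$. For $v,v'\in M_m$, the number $\beta(\psi v,v')$ is zero if $v\in fM$. It is also zero if $v'\in fM$, since $f^t=-e$. So $\psi$ defines a linear functional on $\overline M_m\otimes\overline M_m$.

Let $J_m$ be the ideal of elements of $\Cu_c$ that vanish on $M_{<m}$, and let
\[
X_m\subseteq\overline M_m\otimes\overline M_m
\]
be the common kernel of the functionals defined by $J_m$. If $X_m=0$, then some $u\in J_m$ defines the same functional as $\psi$, and $\psi-u$ vanishes on $M_{\leq m}$. It is therefore enough to prove that every $X_m$ is zero. We shall do so by comparing a lower and an upper bound on the growth of $\dim X_m$.

\begin{lemma}\label{l:propagate}
We have $(x_i\otimes x_j)X_m\subseteq X_{m+1}$ for all $i$ and $j$.
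\end{lemma}

\begin{proof}
For $u\in J_{m+1}$ put $u'=y_jux_i-x_juy_i$. The relations $[e,x_i]=y_i$ and $[f,y_i]=x_i$ show that $u'\in\Cu_c$. On $M_{\leq m}$ it acts as $y_jux_i$. Hence $u'\in J_m$, and $\beta(u'v,v')=\beta(ux_iv,x_jv')$ for $v,v'\in M_m$.
\end{proof}

\subsection{An upper bound}
The Casimir element $\omega=(H-1)^2+4fe$ of $\fs$ acts on $\overline M_n$ by $(n+h_\tau-1)^2$. Fix an integer $k_0>2|h_\tau-1|$ and let $k\geq k_0$. The eigenvalue $(k+h_\tau-1)^2$ then occurs on $\overline M$ only in degree $k$. Let $M[k]$ be its generalised eigenspace in $M$, which is a direct summand over $\fs$. Then $M[k]/fM[k]=\overline M_k$ and $f$ is injective. So, with $\Ch_k=M_k\cap\ker e$,
\begin{equation}\label{e:fischer}
M_k=\Ch_k\oplus fM_{k-2},\qquad M[k]=\Ch_k\otimes\Delta,
\end{equation}
where $\Delta$ is the Verma module for $\fs$ of lowest weight $k+h_\tau$. This does not use the irreducibility of $M$.

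Let $\Ce_k$ be the image of $\Cu_c$ in $\End(\Ch_k)$. Some polynomial in $\omega$ is zero on $M_{<k}$ and is the identity on $\Ch_k$, so $\Ce_k$ is also the image of $J_k$. Since $\beta$ is nondegenerate on $\Ch_k$,
\begin{equation}\label{e:codim}
\dim X_k=\operatorname{codim}\Ce_k .
\end{equation}

\begin{lemma}\label{l:bound}
If $r\geq2$, then $\dim X_k=O(k^{r-2})$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Let $\pi:\cha\to\End(M[k])$ be restriction to $M[k]$ followed by projection to $M[k]$. It is a map of $U(\fs)$-bimodules. Put
\[
D_j=\{p\in\cha\mid[f,p]=0,\ [H,p]=2jp\}.
\]
For $p\in D_j$, the operator $\pi(p)$ commutes with $f$ and raises the degree by $2j$. So $\pi(p)=\varphi(p)\otimes f^j$ for a unique $\varphi(p)\in\End(\Ch_k)$. Clearly $\varphi(fp)=\varphi(p)$.

\emph{Step 1: $\varphi(D_j)\subseteq\Ce_k$ for $0\leq j\leq k-k_0$.} For $p\in D_j$ we have $(\ad e)^{2j+1}p=0$. Hence the weight zero element
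\[
u(p)=\sum_{i=0}^{2j}(-1)^i(\ad e)^i(p)\,(\ad e)^{2j-i}(f^j)
\]
commutes with $e$, and so lies in $\Cu_c$. It acts on $M[k]$ as $\varphi(p)\otimes z_j$, where $z_j=u(f^j)\in U(\fs)$. The element $z_j$ is central and has filtration degree at most $2j$, so it is a polynomial in $\omega$ of degree at most $j$. It vanishes on the simple modules of dimensions $1,\dots,j$, since $f^j$ does. On the simple module of dimension $j+1$ its trace is $(2j+1)\operatorname{tr}(f^j(\ad e)^{2j}f^j)$, a nonzero multiple of $\operatorname{tr}(f^je^j)\neq0$. Therefore $z_j$ is a nonzero multiple of $\prod_{n=1}^j(\omega-n^2)$. It acts on $\Delta$ by a nonzero scalar, because $|k+h_\tau-1|>k-k_0\geq j$.

\emph{Step 2: spanning $\End(\Ch_k)$.} The maps $M_k\to M_0$ given by monomials of degree $k$ in the $y_i$ have no common kernel, as $\beta$ is nondegenerate. Also $\C W$ maps onto $\End(M_0)$. So every endomorphism of $M_k$ is induced by a sum of products $p(x)\,w\,q(y)$ with $p,q$ homogeneous of degree $k$. Such a sum has weight zero and lies in $\cha^{(2k)}$, so it can be written as $\sum_{j=0}^k(\ad e)^jp_j$ with $p_j\in D_j\cap\cha^{(2k)}$. Its image under $\pi$ acts on $\Ch_k$ as a linear combination of the $\varphi(p_j)$, because $(\ad e)^jf^j$ acts by a scalar on the lowest weight vector of $\Delta$.

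Put $D_j'=D_j\cap\cha^{(2j+2k_0)}$. If $k-k_0<j\leq k$, then $f^{k-j}p_j\in D_k'$. Together with Step 1, this gives
\[
\End(\Ch_k)=\Ce_k+\varphi(D_k'),\qquad f^{k_0}D'_{k-k_0}\subseteq D_k',\qquad\varphi(f^{k_0}D'_{k-k_0})\subseteq\Ce_k .
\]
Since $f$ is not a zero divisor in $\cha$, we conclude that $\operatorname{codim}\Ce_k\leq\dim D_k'-\dim D'_{k-k_0}$.

\emph{Step 3: counting.} The dimension of $D_j'$ is the difference between the dimensions of the weight spaces of weights $2j$ and $2j+2$ in $\cha^{(2j+2k_0)}$. With $s_n=\binom{n+r-1}{r-1}$ and $s_{-1}=0$, the PBW theorem gives
\[
\dim D_j'=|W|\sum_{i=0}^{k_0}\big(s_{2j+i}\,s_i-s_{2j+i+1}\,s_{i-1}\big).
\]
This is a polynomial in $j$ of degree at most $r-1$. The difference in Step 2 is thus $O(k^{r-2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sl2}]
Let $r\geq3$. The ring $R=\C[x]/(f)$ is a domain, hence so is $R\otimes R$, and $\overline M\otimes\overline M$ is free over it. If $X_m\neq0$, Lemma \ref{l:propagate} gives $\dim X_k\geq(\dim R_{k-m})^2$ for $k\geq m$. The right-hand side grows like $k^{2(r-2)}$, contradicting Lemma \ref{l:bound}.

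Let $r=2$, so that $\dim\tau=1$. Then $\overline M=\C[z_1,z_2]/(z_1z_2)\otimes\tau$, where $z_1,z_2$ span the two isotropic lines of $\fh^*$. Suppose $0\neq\xi\in X_m$, and let $k>\max(m,k_0)$. Each product $(z_i^{k-m}\otimes z_j^{k-m})\xi$ lies in $X_k$ and is a multiple of $z_i^k\otimes z_j^k$. At least one is nonzero. The space $X_k$ is stable under $W\times W$, and any reflection interchanges the isotropic lines. So $X_k=\overline M_k\otimes\overline M_k$. This contradicts \eqref{e:codim}, since $1\in\Ce_k$.

If $r=1$, an $\fs$-endomorphism is determined by two scalars, on $M_0$ and $M_1$, and $\C W$ realises every pair of scalars.
\end{proof}

\section{The centraliser of $\fg=\mathfrak{spo}(2|2)$ and the duality}\label{s:g}

\subsection{The centraliser for every parameter}
Recall that $\T=E_2^+E_3^+E_3^-E_2^-\in U(\fg)$. By \eqref{e:rel}, both $E_2^+E_3^+$ and $E_3^-E_2^-$ commute with $\fs$, so $\T$ commutes with $\fg_{\bar0}$. Part (b) of the next lemma is an explicit instance of the splitting phenomenon of Serganova and Sherman \cite{SS}, here for $\mathfrak{gl}(1|1)\subset\fg$.

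\begin{lemma}\label{l:T}
Let $V$ be a $\fg$-module.
\begin{enumerate}
\item[(a)] We have $\T V^{\fg_{\bar0}}\subseteq V^\fg$.
\item[(b)] Suppose $V$ is a sum of finite-dimensional simple $\fg_{\bar0}$-modules. If $v\in V^\fg$ has the form $E_2^+E_2^-u$, then $v\in\T V^{\fg_{\bar0}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $u\in V^{\fg_{\bar0}}$ and $u'=E_3^-E_2^-u$. Then $u'$ is $\fs$-invariant of weight $(0,-2)$. The vector $\T u$ is killed by $\fg_{\bar0}$, $E_2^+$ and $E_3^+$. Since $E_3^+u'$ has weight $(1,-1)$,
\[
E_2^-\T u=(H+Z)E_3^+u'-2E_2^+E_1^+u'=0 .
\]
Finally $E_3^-=-[E_1^-,E_2^-]$ also kills $\T u$.

(b) Moving $E_2^+$ to the right by means of \eqref{e:rel}, we find
\[
\T=E_3^+E_3^-E_2^+E_2^-+2E_3^+E_1^-E_2^-=(E_3^+E_3^-+2)E_2^+E_2^-+2E_1^-E_3^+E_2^- .
\]
Hence $\T u\in2v+E_1^-V$. The equivariant projection $p:V\to V^{\fg_{\bar0}}$ commutes with $\T$ and kills $E_1^-V$. So $\T p(u)=2v$.
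\end{proof}

The monomials $\rho(w)x^{\mathbf p}\theta^Sy^{\mathbf q}\partial^{S'}$ form a basis of $\A$, where $\mathbf p,\mathbf q$ are multi-indices and $S,S'\subseteq\{1,\dots,r\}$. Those with $|\mathbf q|+|S'|>0$ span the left ideal $\Ci$ generated by the $y_i$ and $\partial_i$. This ideal is stable under $\ad\ft$. It contains $E_2^\pm$, so it is also stable under the differentials
\[
d=\ad E_2^+,\qquad\delta=\ad E_2^- .
\]
Let $\A_j$ be the subspace of $\A$ of weight $(j,-j)$. Then $d\A_j\subseteq\A_{j-1}$ and $\delta\A_j\subseteq\A_{j+1}$, and $d\delta+\delta d=0$ on $\A_j$. The next proof starts with a Koszul argument of the kind used for Dirac cohomology in \cite{Ci,HW}.

\begin{lemma}\label{l:dd}
Let $j\geq0$ and $v\in\A_j\cap\Ci$. If $dv=\delta v=0$, then $v\in d\delta\A_j$.
\end{lemma}

\begin{proof}
We first show that $d$ is exact on $\Ci$. The derivation $d$ kills $\rho(w)$, $\theta_i$ and $y_i$. It sends $\partial_i$ to $y_i$, and sends $x_i$ into $(\C[x]\#W)\otimes\Cc$. Thus $d=\kappa+d_0$, where $d_0$ preserves $|\mathbf q|$ and $\kappa$ raises it by one. Up to signs, $\kappa$ is the Koszul differential of $\C[y]\otimes\wedge[\partial]$, so it is exact on $\Ci$. If $u\in\Ci$ and $du=0$, the component of $u$ with largest $|\mathbf q|$ is killed by $\kappa$. It therefore equals $\kappa u'$ for some $u'\in\Ci$ homogeneous in $|\mathbf q|$. Replacing $u$ by $u-du'$ and continuing downwards proves exactness.

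Every element of negative $H$-weight lies in $\Ci$. So $d$ is exact on $\A$ in negative $H$-weights. Applying $t$, we see that $\delta$ is exact on $\A$ in positive $H$-weights.

We now use descending induction on $j$. This is possible because $\ad Z$ has finitely many eigenvalues, so $\A_j=0$ for large $j$. Write $v=du$ with $u\in\A_{j+1}\cap\Ci$. The element $\delta u\in\A_{j+2}\cap\Ci$ is killed by $\delta$, and $d\delta u=-\delta v=0$. By induction, $\delta u=d\delta u'=-\delta du'$ with $u'\in\A_{j+2}$. So $u+du'\in\A_{j+1}$ is killed by $\delta$, and equals $\delta u''$ for some $u''\in\A_j$. Then $v=d(u+du')=d\delta u''$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:4}]
We have $\A/\Ci=\bigoplus_w\rho(w)\,\C[x]\otimes\wedge[\theta]$. On this quotient $d$ and $\delta$ act as left multiplication by $E_2^+$ and $E_2^-$, and the latter is the Koszul differential. The class of an element of $\Cr_c$ has $H$-weight zero, so it has degree zero in the $x_i$. It is killed by $\delta$, so it lies in $\rho(\C W)$. Hence
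\[
\Cr_c=\rho(\C W)\oplus(\Cr_c\cap\Ci).
\]
Lemmas \ref{l:dd} and \ref{l:T} give $\Cr_c\cap\Ci\subseteq\T\cdot\A^{\fg_{\bar0}}\subseteq\Cr_c$. An element of $\T\cdot\A^{\fg_{\bar0}}$ is in the image of $d$, so its class in $\A/\Ci$ has no component of degree zero in the $\theta_i$. As the class lies in $\rho(\C W)$, it is zero. Thus $\Cr_c\cap\Ci=\T\cdot\A^{\fg_{\bar0}}$, and $\A^{\fg_{\bar0}}=(\Cu_c\otimes\Cc)^Z$. This subspace is an ideal because the action of $\T$ commutes with left and right multiplication by $\Cr_c$.
\end{proof}

\subsection{The double commutant}
Every $\phi\in\End_\fg(K)$ preserves the degree. It therefore preserves $K_0^0=K_0\cap\ker E_2^-$ and $K_0^r=K_0\cap\ker E_3^+$. The second part of the following proposition is modelled on Higman's criterion for relative projectivity \cite{Hi}.

\begin{proposition}\label{p:transfer}
Every element of $\T\cdot\End_{\fg_{\bar0}}(K)$ vanishes on $K_0^0\oplus K_0^r$. Conversely, if $M$ is irreducible, every $\phi\in\End_\fg(K)$ vanishing on $K_0^0\oplus K_0^r$ lies in $\T\cdot\End_{\fg_{\bar0}}(K)$.
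\end{proposition}

\begin{proof}
Let $\phi=\T\cdot\psi$ with $\psi\in\End_{\fg_{\bar0}}(K)$. Then $\phi\in\End_\fg(K)$ by Lemma \ref{l:T}(a). It is a supercommutator with $E_2^+$, which kills $K_0^0$. So $\phi(K_0^0)\subseteq K_0^0\cap E_2^+K=0$. It is also a supercommutator with $E_3^+$, so $\phi(K_0^r)\subseteq K_0^r\cap E_3^+K=0$.

For the converse we may assume that $\phi$ is even or odd. Taking adjoints for $\beta$, the orthogonal complements of $K_0^0$ and $K_0^r$ in $K_0$ are $E_2^+K_1$ and $E_3^-K_1$. These are preserved by $\phi$, and are complementary to $K_0^0$ and $K_0^r$ respectively. So the submodule $\phi(K)$ is orthogonal to $K_0^0\oplus K_0^r$, and hence to $K^\circ$. Put $Q=K/K^\circ$. We have shown that $\phi$ lies in the $\fg$-submodule $\Hom(Q,(K^\circ)^\perp)$ of $\End(K)$.

Let $Q'$ be the graded dual of $(K^\circ)^\perp$, with the contragredient action, and let $Y=Q'\otimes Q$. The $\fg$-invariants, respectively $\fg_{\bar0}$-invariants, of $\Hom(Q,(K^\circ)^\perp)$ are the corresponding invariant functionals on $Y$. The form $\beta$ identifies $Q'$ with $Q$ as a vector space, with $X\in\fg$ acting as $-X^t$ up to parity signs. By Proposition \ref{p:flag}, $Q'$ is therefore free over $U(\fm^-)$ on a $\ft$-stable copy $G'$ of $G$, and is filtered by modules induced from $\ft\oplus\fm^+$.

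We claim that the natural map
\[
U(\fg)\otimes_{U(\ft)}(G'\otimes G)\longrightarrow Y
\]
is bijective. Filter both sides by the sum of the degrees of the generators in $G'$ and $G$. This reduces the claim to a tensor product of two Verma modules, generated by a vector $v'$ killed by $\fm^+$ and a vector $v$ killed by $\fm^-$. For homogeneous $u^\pm\in U(\fm^\pm)$ we then have
\[
u^+u^-(v'\otimes v)=\pm\,u^-v'\otimes u^+v+(\text{terms whose second factor has smaller $H$-weight}),
\]
and the claim follows from the PBW theorem.

Thus $Y=U(\fg)\otimes_{U(\fg_{\bar0})}Y_0$, where $Y_0=U(\fg_{\bar0})(G'\otimes G)$. The element $\T'=E_2^-E_3^-E_3^+E_2^+$ commutes with $\fg_{\bar0}$, so PBW gives a decomposition of $\fg_{\bar0}$-modules
\[
Y=\Big(\sum_{i\leq3}(\fg_{\bar1})^iY_0\Big)\oplus\T'Y_0,\qquad\T'Y_0\cong Y_0 .
\]
Define a $\fg_{\bar0}$-invariant functional $\psi$ to be zero on the first summand and to satisfy $\psi(\T'y)=\phi(y)$ for $y\in Y_0$. Then $\T\cdot\psi$ is $\fg$-invariant by Lemma \ref{l:T}(a), and $(\T\cdot\psi)(y)=\pm\psi(\T'y)=\pm\phi(y)$ on $Y_0$, with a fixed sign. An invariant functional on $Y$ is determined by its restriction to $Y_0$. So $\phi=\T\cdot(\pm\psi)$.
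\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
By Theorem \ref{t:4} and Proposition \ref{p:transfer}, in every rank $\Cr_c$ acts on $K_0^0\oplus K_0^r$ through its quotient $\C W$. So the stated condition is necessary for $\phi$ to lie in the closure.

Suppose $(r,\dim\tau)\neq(2,2)$ and $\phi$ satisfies the condition. After subtracting an element of $\rho(\C W)$, Proposition \ref{p:transfer} gives $\phi=\T\cdot\psi$ with $\psi\in\End_{\fg_{\bar0}}(K)$. Fix $n$. Since $\End_\fs(K)=\End_\fs(M)\otimes\Cc$, Theorem \ref{t:sl2} gives $u\in\Cu_c\otimes\Cc$ agreeing with $\psi$ on $K_{\leq n+2}$. Restriction to $K_{\leq n+2}$ commutes with $\ad Z$, so we may replace $u$ by its component of $Z$-weight zero. Then $\T\cdot u\in\Cr_c$. Only two of the four factors of $\T$ raise the degree, each by one. Hence $\T\cdot u$ agrees with $\T\cdot\psi=\phi$ on $K_{\leq n}$.

If $\tau\not\cong\tau\otimes\det$, then $(r,\dim\tau)\neq(2,2)$ and $\C W$ maps onto $\End(K_0^0)\times\End(K_0^r)$. So $\Cr_c$ is dense. If $\tau\cong\tau\otimes\det$, then $h_\tau=r/2$ and $\V_0(h_\tau)$ is simple. The form $\beta$ is then nondegenerate on $U(\fg)K_0^0$, because its radical there is a submodule that misses $K_0^0$. The orthogonal projection onto $U(\fg)K_0^0$ is the identity on $K_0^0$ and zero on the isomorphic $W$-module $K_0^r$. So it is not in the closure of $\Cr_c$.
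\end{proof}

\subsection{The correspondence}

\begin{proof}[Proof of Theorem \ref{t:2}]
By Theorem \ref{t:1} we may assume that $(c,\tau)$ is non-resonant. Then $M$ is irreducible, and restriction is an isomorphism $\End_\fg(K)\cong\prod_\lambda\End(\Cm[\lambda])$. The weights $(h_\tau,-h_\tau)$ and $(h_\tau,h_\tau)$ of $K_0^0$ and $K_0^r$ are distinct, and by Lemma \ref{l:G} they do not occur in $G$. So $\Cm_0^0=K_0^0$ and $\Cm_1^{r-1}=E_2^-K_0^r$ are two of the spaces $\Cm[\lambda]$. The algebra $\Cr_c$ acts on them through $\C W$, by $\tau$ and $\tau\otimes\det$. They are therefore simple, and they are isomorphic exactly when $\tau\cong\tau\otimes\det$.

If $\tau\not\cong\tau\otimes\det$, or if $r\geq3$, Theorem \ref{t:3} shows that the closure of $\Cr_c$ contains the factor $\End(\Cm[\lambda])$ for every other $\lambda$. Each of these spaces is thus simple and is isomorphic to no other.
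\end{proof}

For resonant parameters, indecomposable summands take the place of simple modules.

\begin{corollary}
Suppose $M_c(\tau)$ is irreducible and $\tau\not\cong\tau\otimes\det$. Ignoring parity, the isomorphism classes of indecomposable $\fg$-summands of $K$ are in bijection with those of simple $\Cr_c$-subquotients of $K$. The multiplicity of a summand equals the dimension of the corresponding simple module.
\end{corollary}

\begin{proof}
By Proposition \ref{p:flag}, each generalised eigenspace $K'$ of $C\in\Cr_c$ is finitely generated over $\fg$. So $\End_\fg(K')$ is finite-dimensional, and $\Cr_c$ maps onto it by Theorem \ref{t:3}. Multiplying odd elements by the operator equal to $(-1)^m$ on $K_m$ identifies this algebra with the ordinary commutant of $\fg$. The simple modules of a finite-dimensional endomorphism algebra correspond to the indecomposable summands in the stated way. They all occur in $K'$, which is a faithful module. Finally, $C$ separates the different eigenspaces.
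\end{proof}

\subsection{Reducible standard modules}
We end by showing that irreducibility cannot be dropped from Theorem \ref{t:3}.

\begin{proposition}\label{p:necessary}
Let $r\geq3$. Suppose $N\subset M$ is a nonzero submodule such that $M/N$ has support of dimension at least two in $\fh$. Then some $\phi\in\End_\fg(K)$ vanishes on $K_0$ and does not preserve $N\otimes\wedge\fh^*$. In particular, $\phi$ is not in the closure of $\Cr_c$.
\end{proposition}

\begin{proof}
The decomposition \eqref{e:fischer} is defined by $\omega$, so it is compatible with $N$. For large $k$, the space $\Ch_k\cap N$ is therefore isomorphic both to $(N/fN)_k$ and to the image $\overline N_k$ of $N_k$ in $\overline M_k$. Similarly $\Ch_k/(\Ch_k\cap N)\cong(M/(N+fM))_k$. These spaces are nonzero for all large $k$, since $N$ and $M/N$ have supports of dimension at least two.

Take a homogeneous $0\neq v\in\overline N$. The cone $f=0$ is irreducible and spans $\fh$. So it contains a point $\xi$ with $v(\xi)\neq0$ whose line has stabiliser $W_0=W\cap\{\pm1\}$. For large $k$, choose a homogeneous polynomial $p$ of degree $k-\deg v$ that is nonzero at $\xi$ and vanishes on the other lines in the orbit of $\C\xi$. The translates of $pv$ by representatives of $W/W_0$ are linearly independent. So $\overline N_k$ contains the representation induced from the character by which $W_0$ acts on $M_k$, and hence contains every $W$-type of $M_k$. Consequently there are $\sigma\in\widehat W$ and $\sigma$-isotypic vectors $0\neq v_1\in\Ch_k\cap N$ and $v_2\in\Ch_k\setminus N$. We regard them as elements of $\Cm_k^0(\sigma)$.

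The element $C$ is zero on $K^\circ$. On $K^{(m)}/K^{(m-1)}$ its eigenvalues have the form $(m+h_\tau)^2-\nu^2$, with $\nu$ in the finite set of eigenvalues of $Z$ on $K$. For large $k$, the numbers of this form with $m=k-1$ are nonzero and arise for no other $m$. The sum of their generalised eigenspaces is then a direct summand of $K$ isomorphic to $K^{(k-1)}/K^{(k-2)}$, and is completely reducible by Lemma \ref{l:simple}. By \eqref{e:odd}, $E_2^+v_1$ and $E_2^+v_2$ are nonzero primitive vectors of the same weight in this summand. So there is an even $\phi\in\End_\fg(K)$ that takes the first to the second and is zero on the other generalised eigenspaces, in particular on $K_0$. Applying $E_2^-$ gives $\phi(v_1)=v_2$.
\end{proof}

\end{document}
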